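\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zq}{{\Z[q,q^{-1}]}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sg}{\mathfrak{S}}
\newcommand{\rl}{\mathsf{Q}}
\newcommand{\Aq}{A_q(\n)}
\newcommand{\Aqq}{A_q(\n)_{\Zq}}
\newcommand{\gmod}{\mbox{-}\mathrm{mod}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\gW}{\mathsf{W}}
\newcommand{\sgW}{\mathsf{W}^*}
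\newcommand{\Sp}{\operatorname{span}_{\R_{\ge0}}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\mathbf{B}}

\begin{document}

\title[Categorification of doubly-invariant algebras]
{Categorification of doubly-invariant algebras without cuspidal modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashiwara, Kim, Oh and Park proved that the Grothendieck ring of their category
$\catC_{w,v}$ of modules over a quiver Hecke algebra is the quantum
doubly-invariant algebra $A_{w,v}$. We give a short proof of this theorem, valid
for every symmetrizable Cartan datum, every quiver Hecke algebra and every base
field. It uses neither convex orders nor cuspidal modules, and it does not
distinguish real roots from imaginary ones. Its two steps are a reordering of a
classical PBW basis and the restriction of modules at a vertex of a polytope.
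\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{unipotent quantum coordinate ring} $\Aq$ of a symmetrizable Kac-Moody
algebra $\g$ is the graded dual of the positive half of $U_q(\g)$. Its integral
form $\Aqq$ is the Grothendieck ring of the category $R\gmod$ of
finite-dimensional graded modules over a \emph{quiver Hecke algebra} $R$
(\cite{KL09,KL11,R08}). The simple $R$-modules therefore give a basis of $\Aqq$,
and one may ask which subalgebras are spanned by a part of this basis. Natural
candidates come from flag manifolds. In finite $ADE$ type, Leclerc (\cite{Lec16})
described the coordinate ring of the \emph{open Richardson variety} attached to
Weyl group elements $v\le w$ as a localization of the \emph{doubly-invariant
algebra} ${}^{N'(w)}\C[N]^{N(v)}$.

Kashiwara, Kim, Oh and Park (\cite{KKOP18}) introduced, in arbitrary type, a
$q$-analogue $A_{w,v}\subset\Aqq$ of this algebra and a monoidal subcategory
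$\catC_{w,v}$ of $R\gmod$. The former is defined by the vanishing of certain
iterated derivatives, and the latter by the vanishing of certain restrictions.
Their main theorem (\cite[Theorem 2.20]{KKOP18}) gives three equivalent forms of
the equations of $A_{w,v}$ and asserts that
\[
K_0(\catC_{w,v})=A_{w,v}.
\]
The category has since been localized (\cite{KKOP22}) and equipped with monoidal
seeds (\cite{Bi26,KKOP26}).

The difficult inclusion is $A_{w,v}\subset K_0(\catC_{w,v})$, since the
derivatives of different simple modules might cancel in a linear combination. The
proof in \cite{KKOP18} first constructs a convex order on the positive roots
adapted to $w$ (\cite[\S1.3]{KKOP18}). It then imports from Tingley-Webster the
cuspidal decomposition of simple modules, the description of cuspidal modules for
multiples of a real root, and a structure result on character polytopes
(\cite[Theorem 2.19, Propositions 2.21 and 3.7]{TW16}). After establishing a
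triangularity property of cuspidal decompositions
(\cite[Proposition 2.15]{KKOP18}), it concludes by separate arguments for real and
imaginary roots. We know of no other proof in this generality. The later treatment
of these categories in \cite{Mur24} also works with cuspidal decompositions.

In this paper, we prove the theorem without any of these tools. For $f\in\Aqq$,
let $\gW(f)$ be the set of weights of the monomials $e_{i_1}\cdots e_{i_l}$ which
do not annihilate $f$. The theorem is an immediate consequence of two statements
in which the Weyl group does not appear.
\begin{enumerate}[(A)]
\item Every element of $\gW(f)$ is a sum of positive roots belonging to $\gW(f)$
(Proposition~\ref{prop:roots}).
\item If a simple module $L$ occurs in $f$, then $\gW([L])$ lies in the convex
hull of $\gW(f)$ (Proposition~\ref{prop:hull}).
\end{enumerate}
We obtain (A) by ordering a PBW basis of $U(\n)$ suitably and noting that the rank
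of a matrix cannot increase under the specialization $q=1$. We obtain (B) by
showing that restriction at a \emph{vertex} sends distinct simple modules to
distinct simple modules or to zero, so that nothing cancels there. The results we
quote are the classical PBW and Gabber-Kac theorems, the standard spanning set of
$R$, and the categorification theorem $K_0(R\gmod)\simeq\Aqq$ together with the
absolute simplicity of simple modules.

Both steps have antecedents. A PBW factorization of $U(\n)$ adapted to $w$ is used
in \cite[Remark 2.19]{KKOP18} to interpret $A_{w,v}$ at $q=1$. For the class of a
simple module, and with real coefficients, (A) is \cite[Proposition 2.3]{KKOP18},
where it is derived from \cite{TW16}. The convex hull of $\gW([L])$ is the
\emph{character polytope} of \cite{TW16}, and the shuffle computation in
Lemma~\ref{lem:corner} is a variant of the unmixing argument of \cite[\S2]{TW16}
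(see also \cite[Proposition 2.12]{KKOP18}). The work closest to (B) is that of
Baumann (\cite{Bau24}). For a reductive group, he attached such a polytope to each
homogeneous function on $N$, and he proved the counterpart of (B) for the dual
semicanonical basis and the Mirkovi\'c-Vilonen basis by cutting at vertices. Our
contribution consists of direct proofs of (A) and (B) for an arbitrary element of
$\Aqq$, and of the observation that they suffice. The results of \cite{KKOP18} on
determinantial modules and reflection functors are not discussed here.

\medskip

Section~\ref{sec:prelim} fixes the notation and states the results that we quote.
In Section~\ref{sec:main}, we prove (A) and (B) and deduce the main theorem
(Theorem~\ref{thm:main}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum groups}

Let $\g$ be the Kac-Moody algebra of a symmetrizable generalized Cartan matrix
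$(a_{ij})_{i,j\in I}$, with linearly independent simple roots $\alpha_i$ and an
invariant form such that $(\alpha_i,\alpha_i)\in2\Z_{>0}$. We write
\[
\rl=\bigoplus_{i\in I}\Z\alpha_i,\qquad
\rl_+=\sum_{i\in I}\Z_{\ge0}\alpha_i,\qquad \rl_-=-\rl_+ .
\]
Let $\Delta_+$ be the set of all positive roots, real or imaginary, and put
$\Delta_-=-\Delta_+$ and $\n=\bigoplus_{\alpha\in\Delta_+}\g_\alpha$. The Weyl
group $W$ preserves $\rl$ and $\Delta_+\sqcup\Delta_-$. For $X\subset\rl$, let
$\Conv X$ be its convex hull in $\R\otimes\rl$, and let $\Sp X$ be the set of its
linear combinations with non-negative real coefficients. Empty sums are allowed
and are equal to $0$.

For $\beta\in\rl_+$ of height $n$, let $I^\beta$ be the finite set of words
$\nu=(\nu_1,\ldots,\nu_n)$ with $\alpha_{\nu_1}+\cdots+\alpha_{\nu_n}=\beta$. The
concatenation of words $\mu$ and $\mu'$ is written $\mu*\mu'$.

The positive half $U=U_q^+(\g)$ of the quantum group is the $\Q(q)$-algebra with
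generators $e_i$ $(i\in I)$ and relations $S_{ij}=0$ $(i\ne j)$, where
\[
S_{ij}=\sum_{r=0}^{1-a_{ij}}(-1)^r
\genfrac{[}{]}{0pt}{}{1-a_{ij}}{r}_{i}\,e_i^{\,1-a_{ij}-r}e_je_i^{\,r}.
\]
The Gaussian binomial coefficients are taken in $q^{(\alpha_i,\alpha_i)/2}$, so
they lie in $\Zq$. The weight space $U_\beta$ is zero unless $\beta\in\rl_+$, in
which case it is spanned by the monomials
\[
u_\nu:=e_{\nu_n}\cdots e_{\nu_1}\qquad(\nu\in I^\beta).
\]
With this convention we have $u_{\mu*\mu'}=u_{\mu'}u_\mu$.

\begin{thm}[{\cite{GK81}, \cite[Theorem 9.11]{Kac90}}]\label{thm:GK}
The enveloping algebra $U(\n)$ is the $\C$-algebra with generators $e_i$
$(i\in I)$ and relations $S_{ij}|_{q=1}=0$ $(i\neq j)$.
\end{thm}

Let $\Aq=\bigoplus_{\beta\in\rl_+}\Hom_{\Q(q)}(U_\beta,\Q(q))$, whose elements we
regard as linear forms on $U$. Its integral form $\Aqq$ consists of the forms with
values in $\Zq$ on all products of divided powers of the $e_i$. The operators
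$e_i$ and $e_i^*$ on $\Aq$ are given by
\begin{equation}\label{eq:ei}
(e_if)(u)=f(ue_i),\qquad (e_i^*f)(u)=f(e_iu)\qquad(u\in U).
\end{equation}

\subsection{Quiver Hecke algebras}

We work over an arbitrary field $\bk$. Fix polynomials
$\mathcal Q_{i,j}(y,z)=\mathcal Q_{j,i}(z,y)\in\bk[y,z]$ with $\mathcal Q_{i,i}=0$.
For $i\ne j$, we require that $y^{-a_{ij}}$ has a non-zero coefficient in
$\mathcal Q_{i,j}$, and that $\mathcal Q_{i,j}$ is homogeneous of degree
$-2(\alpha_i,\alpha_j)$ when $\deg y=(\alpha_i,\alpha_i)$ and
$\deg z=(\alpha_j,\alpha_j)$. The symmetric group
$\sg_n=\langle s_1,\ldots,s_{n-1}\rangle$ acts on words of length $n$ by
$(\sigma\nu)_{\sigma(k)}=\nu_k$.

\begin{df}
Let $\beta\in\rl_+$ have height $n$. The \emph{quiver Hecke algebra} $R(\beta)$ is
generated over $\bk$ by orthogonal idempotents $e(\nu)$ $(\nu\in I^\beta)$ with
sum $1$, elements $x_1,\ldots,x_n$ commuting with each other and with the
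$e(\nu)$, and elements $\tau_1,\ldots,\tau_{n-1}$, subject to
\begin{align*}
&\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad \tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
&\tau_k^2e(\nu)=\mathcal Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
&(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)
 =\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
&(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)\\
&\qquad=\delta_{\nu_k,\nu_{k+2}}
\frac{\mathcal Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})
     -\mathcal Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,e(\nu).
\end{align*}
It is graded so that $e(\nu)$, $x_ke(\nu)$ and $\tau_ke(\nu)$ have degrees $0$,
$(\alpha_{\nu_k},\alpha_{\nu_k})$ and $-(\alpha_{\nu_k},\alpha_{\nu_{k+1}})$.
\end{df}

For each $\sigma\in\sg_n$, choose a reduced expression and let $\tau_\sigma$ be
the corresponding product of the $\tau_k$. Then
$\tau_\sigma e(\nu)=e(\sigma\nu)\tau_\sigma$. For
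$\gamma\in\rl_+\cap(\beta-\rl_+)$, put
\[
e(\gamma,\beta-\gamma)=\sum_{\mu\in I^\gamma,\ \mu'\in I^{\beta-\gamma}}e(\mu*\mu').
\]
Concatenation identifies $R(\gamma)\otimes R(\beta-\gamma)$ with a subalgebra of
$R(\beta)$ whose unit is this idempotent. We need the following consequence of the
basis theorem for $R(\beta)$.

\begin{prop}[{\cite[\S2]{KL09}, \cite[\S3]{R08}}]\label{prop:shuffle}
If $\gamma$ has height $m$, then
\[
R(\beta)\,e(\gamma,\beta-\gamma)
=\sum_\sigma\tau_\sigma\bigl(R(\gamma)\otimes R(\beta-\gamma)\bigr).
\]
Here $\sigma$ runs over the \emph{shuffles}, i.e., the elements of $\sg_n$ which
are increasing on $\{1,\ldots,m\}$ and on $\{m+1,\ldots,n\}$.
\end{prop}

All modules are graded, and $q$ also denotes the grading shift. Let
$R(\beta)\gmod$ be the category of finite-dimensional $R(\beta)$-modules, and let
$R\gmod=\bigoplus_\beta R(\beta)\gmod$. It is monoidal for the convolution product
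$M\circ N$, which is induced from $M\otimes N$ along the concatenation map. We fix
a set $\Irr$ of representatives of the simple modules up to isomorphism and
grading shift, so that $\{[L]\}_{L\in\Irr}$ is a $\Zq$-basis of $K_0(R\gmod)$.
The graded dimension is written $\dim_q$.

\begin{thm}[{\cite{KL09,KL11,R08}}]\label{thm:KLR}\hfill
\begin{enumerate}[{\rm(i)}]
\item There is an isomorphism of $\Zq$-algebras $K_0(R\gmod)\simeq\Aqq$ under which
\[
[M](u_\nu)=\dim_q e(\nu)M\qquad(M\in R(\beta)\gmod,\ \nu\in I^\beta).
\]
\item Simple $R(\beta)$-modules are absolutely simple. Consequently, every simple
$R(\gamma)\otimes R(\gamma')$-module is isomorphic to $q^dL'\otimes L''$ for some
$d\in\Z$ and $L',L''\in\Irr$.
\end{enumerate}
\end{thm}

For (ii), see in particular \cite[Corollary 3.19]{KL09}. From now on, we identify
$K_0(R\gmod)$ with $\Aqq$. We say that $L\in\Irr$ \emph{occurs in} $f\in\Aqq$ if
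the coefficient of $[L]$ in $f$ is non-zero.

We close this section with a well-known property of idempotents.

\begin{lem}[{cf.\ \cite[\S6.2]{Gr80}}]\label{lem:idem}
Let $e$ be an idempotent of degree $0$ in a graded algebra $H$, and let $L$ be a
simple $H$-module with $eL\ne0$. Then $eL$ is a simple $eHe$-module, and it
determines $L$ up to isomorphism.
\end{lem}

\begin{proof}
For a non-zero homogeneous $z\in eL$, we have $eHez=eHz=eL$. Hence $eL$ is simple.
The module $P=He\otimes_{eHe}eL$ is generated by $eP\simeq eL$, so $e$ annihilates
each of its proper submodules. Their sum is thus again proper, and $P$ has a
unique simple quotient. This quotient is $L$, since the multiplication map
$P\to L$ is non-zero.
\end{proof}

\section{Categorification of doubly-invariant algebras}\label{sec:main}

\subsection{Weights and positive roots}

\begin{df}
For $f\in\Aq$, we put
\begin{align*}
\gW(f)&=\{\gamma\in\rl_+\mid f(U\,U_\gamma)\ne0\},\\
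\sgW(f)&=\{\gamma\in\rl_+\mid f(U_\gamma\,U)\ne0\}.
\end{align*}
For $M\in R\gmod$, we put $\gW(M)=\gW([M])$ and $\sgW(M)=\sgW([M])$.
\end{df}

By \eqref{eq:ei}, an element $\gamma\in\rl_+$ satisfies
\begin{equation}\label{eq:We}
\begin{aligned}
\gamma\notin\gW(f)&\iff e_{i_1}\cdots e_{i_l}f=0
 \ \text{ for all }(i_1,\ldots,i_l)\in I^\gamma,\\
\gamma\notin\sgW(f)&\iff e^*_{i_1}\cdots e^*_{i_l}f=0
 \ \text{ for all }(i_1,\ldots,i_l)\in I^\gamma.
\end{aligned}
\end{equation}
Let $f_\beta\in\Hom_{\Q(q)}(U_\beta,\Q(q))$ be the homogeneous components of $f$.
Since $UU_\gamma$ and $U_\gamma U$ are graded subspaces of $U$, we have
\begin{equation}\label{eq:homog}
\begin{gathered}
\gW(f)=\bigcup_\beta\gW(f_\beta),\qquad \sgW(f)=\bigcup_\beta\sgW(f_\beta),\\
\sgW(f_\beta)=\beta-\gW(f_\beta).
\end{gathered}
\end{equation}
For $M\in R(\beta)\gmod$, Theorem~\ref{thm:KLR}\,(i) gives
\begin{equation}\label{eq:WM}
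\gW(M)=\{\gamma\in\rl_+\cap(\beta-\rl_+)\mid e(\gamma,\beta-\gamma)M\ne0\}.
\end{equation}
Thus $\gW(M)$ and $\sgW(M)$ are the sets of \cite[Definition 2.1]{KKOP18}.

\begin{lem}\label{lem:PBW}
Let $X$ be any subset of $\Delta_+$. If $\gamma\in\rl_+$ is not a sum of elements
of $X$ $($repetitions allowed\/$)$, then
\[
U_\gamma=\sum_{\alpha\in\Delta_+\setminus X}U_{\gamma-\alpha}U_\alpha
        =\sum_{\alpha\in\Delta_+\setminus X}U_\alpha U_{\gamma-\alpha}.
\]
\end{lem}

\begin{proof}
The anti-automorphism of $U$ fixing the $e_i$ exchanges the two sums, so it is
enough to treat the first one.

We begin with $U(\n)$. Take a basis of $\n$ consisting of root vectors, and order
it so that the vectors with weight in $X$ precede all the others. By the PBW
theorem, $U(\n)_\gamma$ is spanned by ordered monomials of weight $\gamma$. By the
assumption on $\gamma$, such a monomial has a factor with weight outside $X$.
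Hence its last factor has weight outside $X$, and we obtain
\begin{equation}\label{eq:classical}
U(\n)_\gamma=\sum_{\alpha\in\Delta_+\setminus X}U(\n)_{\gamma-\alpha}U(\n)_\alpha.
\end{equation}

Now consider, in the free $\Zq$-algebra on the $e_i$, the finitely many elements
of weight $\gamma$ which have one of the forms
\[
u_{\mu'}S_{ij}u_\mu\quad(i\ne j),\qquad\quad
u_{\mu'}u_\mu\quad(\mu\in I^\alpha,\ \alpha\in\Delta_+\setminus X).
\]
Let $T(q)$ be the matrix of their coordinates in the basis
$\{u_\nu\}_{\nu\in I^\gamma}$. The desired equality says that $T(q)$ has rank
$|I^\gamma|$ over $\Q(q)$. By Theorem~\ref{thm:GK}, the equality
\eqref{eq:classical} says that $T(1)$ has rank $|I^\gamma|$. A minor of $T(q)$
which does not vanish at $q=1$ is non-zero, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:roots}
Let $f\in\Aq$. Every element of $\gW(f)$ is a sum of elements of
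$\gW(f)\cap\Delta_+$. The same holds with $\sgW$ in place of $\gW$.
\end{prop}

\begin{proof}
Put $X=\gW(f)\cap\Delta_+$. If $\gamma\in\rl_+$ is not a sum of elements of $X$,
then Lemma~\ref{lem:PBW} gives
\[
f(UU_\gamma)\subset\sum_{\alpha\in\Delta_+\setminus X}f(UU_\alpha)=0,
\]
so that $\gamma\notin\gW(f)$. For $\sgW$, use the second sum in the lemma.
\end{proof}

\subsection{Restriction at a vertex}

\begin{lem}\label{lem:corner}
Let $M\in R(\beta)\gmod$, and suppose that $\gamma\in\gW(M)$ is not the midpoint
of two distinct elements of $\gW(M)$. Put $e=e(\gamma,\beta-\gamma)$. Then the
algebras $R(\gamma)\otimes R(\beta-\gamma)$ and $eR(\beta)e$ have the same image
in $\End_\bk(eM)$.
\end{lem}

\begin{proof}
Let $m$ be the height of $\gamma$. By Proposition~\ref{prop:shuffle}, it suffices
to show that a shuffle $\sigma$ with $e\tau_\sigma eM\ne0$ is the identity.

Choose a word $\nu$ such that $e(\nu)e=e(\nu)$ and $e\tau_\sigma e(\nu)M\ne0$.
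Since $e(\nu)M\ne0$, all the partial sums
$p_k=\alpha_{\nu_1}+\cdots+\alpha_{\nu_k}$ belong to $\gW(M)$, and $p_m=\gamma$.
As $\sigma$ is a shuffle, there is an $r\ge0$ such that
\[
\sigma^{-1}\{1,\ldots,m\}=\{1,\ldots,m-r\}\cup\{m+1,\ldots,m+r\}.
\]
Hence the first $m$ letters of $\sigma\nu$ have total weight
$p_{m-r}+p_{m+r}-p_m$. This weight is $\gamma$, because
$e\,e(\sigma\nu)\tau_\sigma=e\tau_\sigma e(\nu)\ne0$. Therefore
\[
p_{m-r}+p_{m+r}=2\gamma .
\]
The assumption on $\gamma$ forces $p_{m-r}=p_{m+r}$. Thus $r=0$, and $\sigma$ is
the identity.
\end{proof}

\begin{prop}\label{prop:hull}
If $L\in\Irr$ occurs in $f\in\Aqq$, then
\[
\gW(L)\subset\Conv\gW(f)\quad\text{and}\quad\sgW(L)\subset\Conv\sgW(f).
\]
\end{prop}

\begin{proof}
By \eqref{eq:homog}, we may assume that $f$ is homogeneous, and then the second
inclusion follows from the first. Write $f=\sum_{k=1}^t a_k[L_k]$ with non-zero
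$a_k\in\Zq$ and distinct $R(\beta)$-modules $L_k\in\Irr$, and put
$M=\bigoplus_kL_k$. The set $\gW(M)=\bigcup_k\gW(L_k)$ is finite, and a polytope
is the convex hull of its vertices. Hence it is enough to show that every vertex
$\gamma$ of $\Conv\gW(M)$ belongs to $\gW(f)$.

Such a vertex lies in $\gW(M)$ and satisfies the assumption of
Lemma~\ref{lem:corner}. Put $e=e(\gamma,\beta-\gamma)$ and
$J=\{k\mid eL_k\ne0\}$, so that $J\neq\emptyset$. By Lemma~\ref{lem:idem}, the
$eR(\beta)e$-modules $eL_k$ $(k\in J)$ are simple, and no two of them are
isomorphic up to a grading shift. They are direct summands of $eM$, so
Lemma~\ref{lem:corner} shows that their submodules and the homomorphisms between
them are unchanged when we restrict to $R(\gamma)\otimes R(\beta-\gamma)$.
By Theorem~\ref{thm:KLR}\,(ii), we can therefore write
\[
eL_k\simeq q^{d_k}L_k'\otimes L_k''\qquad(k\in J)
\]
with $d_k\in\Z$ and \emph{distinct} pairs $(L'_k,L''_k)\in\Irr\times\Irr$. It
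follows that
\[
\sum_{k\in J}a_kq^{d_k}\,[L_k']\otimes[L_k'']\ne0
\qquad\text{in }\Aq\otimes_{\Q(q)}\Aq .
\]
So this tensor takes a non-zero value on $u_\mu\otimes u_{\mu'}$ for some
$\mu\in I^\gamma$ and $\mu'\in I^{\beta-\gamma}$. By Theorem~\ref{thm:KLR}\,(i),
that value is
\[
\sum_{k=1}^ta_k\dim_qe(\mu*\mu')L_k=f(u_{\mu'}u_\mu).
\]
Hence $\gamma\in\gW(f)$.
\end{proof}

Propositions~\ref{prop:roots} and~\ref{prop:hull} together yield the following.

\begin{cor}\label{cor:key}
If $L\in\Irr$ occurs in $f\in\Aqq$, then
\[
\gW(L)\subset\Sp\bigl(\gW(f)\cap\Delta_+\bigr),\qquad
\sgW(L)\subset\Sp\bigl(\sgW(f)\cap\Delta_+\bigr).
\]
\end{cor}

\subsection{The categories $\catC_{w,v}$ and the algebras $A_{w,v}$}

We recall the definitions of \cite[\S2.2]{KKOP18}. For $w,v\in W$, the full
subcategories $\catC_w$, $\catC_{*,v}$ and $\catC_{w,v}$ of $R\gmod$ are given by
\begin{align*}
M\in\catC_w&\iff\gW(M)\subset\Sp(\Delta_+\cap w\Delta_-),\\
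M\in\catC_{*,v}&\iff\sgW(M)\subset\Sp(\Delta_+\cap v\Delta_+),\\
M\in\catC_{w,v}&\iff M\in\catC_w\text{ and }M\in\catC_{*,v}.
\end{align*}
By \eqref{eq:WM}, these conditions are invariant under grading shifts, and each of
them holds for $M$ exactly when it holds for all composition factors of $M$. Hence
the Grothendieck group of each category is the $\Zq$-span in $\Aqq$ of the members
of $\Irr$ that it contains.

For a subset $S\subset\rl_+$, we put
\begin{align*}
A(S)&=\{f\in\Aqq\mid\gW(f)\cap S=\emptyset\},\\
A^*(S)&=\{f\in\Aqq\mid\sgW(f)\cap S=\emptyset\}.
\end{align*}
By \eqref{eq:We}, $A(S)$ is the common kernel in $\Aqq$ of the operators
$e_{i_1}\cdots e_{i_l}$ with $(i_1,\ldots,i_l)\in I^\gamma$ and $\gamma\in S$, and
$A^*(S)$ is that of the corresponding operators $e^*_{i_1}\cdots e^*_{i_l}$. In
this notation, the subspaces introduced in \cite{KKOP18} are
\[
A_w=A\bigl((\rl_+\cap w\rl_+)\setminus\{0\}\bigr),\qquad
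A_{*,v}=A^*\bigl((\rl_+\cap v\rl_-)\setminus\{0\}\bigr),
\]
and $A_{w,v}=A_w\cap A_{*,v}$.

\begin{thm}[{\cite[Theorem 2.20]{KKOP18}}]\label{thm:main}
For all $w,v\in W$, the following equalities hold.
\begin{enumerate}[{\rm(i)}]
\item
\begin{enumerate}[{\rm(1)}]
\item $A(\rl_+\setminus w\rl_-)=A_w=A(\Delta_+\cap w\Delta_+)$,
\item $A^*(\rl_+\setminus v\rl_+)=A_{*,v}=A^*(\Delta_+\cap v\Delta_-)$.
\end{enumerate}
\item
\begin{enumerate}[{\rm(a)}]
\item $K_0(\catC_w)=A_w$,
\item $K_0(\catC_{*,v})=A_{*,v}$,
\item $K_0(\catC_{w,v})=A_{w,v}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
We obtain (i)\,(1) and (ii)\,(a) from the chain of inclusions
\[
K_0(\catC_w)\subset A(\rl_+\setminus w\rl_-)\subset A_w
\subset A(\Delta_+\cap w\Delta_+)\subset K_0(\catC_w).
\]
The first one holds because every $M\in\catC_w$ satisfies
$\gW(M)\subset\rl\cap\Sp(w\Delta_-)=w\rl_-$. The second and the third hold because
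\[
\rl_+\setminus w\rl_-\ \supset\ (\rl_+\cap w\rl_+)\setminus\{0\}
\ \supset\ \Delta_+\cap w\Delta_+ .
\]
For the last one, let $f\in A(\Delta_+\cap w\Delta_+)$. Every root lies in
$w\Delta_+$ or in $w\Delta_-$, so we have
$\gW(f)\cap\Delta_+\subset\Delta_+\cap w\Delta_-$. By Corollary~\ref{cor:key},
every simple module occurring in $f$ belongs to $\catC_w$. Thus
$f\in K_0(\catC_w)$.

The same lines prove (i)\,(2) and (ii)\,(b) once $\gW$, $A(\,\cdot\,)$,
$w\rl_\pm$ and $w\Delta_\pm$ are replaced with $\sgW$, $A^*(\,\cdot\,)$,
$v\rl_\mp$ and $v\Delta_\mp$.

Finally, $K_0(\catC_w)$ and $K_0(\catC_{*,v})$ are spanned by two subsets of the
basis $\{[L]\}_{L\in\Irr}$. Their intersection $A_{w,v}$ is therefore spanned by
the classes $[L]$ with $L\in\catC_{w,v}$, which is (ii)\,(c).
\end{proof}

\begin{cor}[{\cite[Corollary 2.22]{KKOP18}}]
Each of $A_w$, $A_{*,v}$ and $A_{w,v}$ is a $\Zq$-subalgebra of $\Aqq$.
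\end{cor}

\begin{proof}
By Proposition~\ref{prop:shuffle}, if $e(\nu)(M\circ N)\ne0$, then $\nu$ is a
shuffle of words $\mu$ and $\mu'$ with $e(\mu)M\ne0$ and $e(\mu')N\ne0$. Hence
$\gW(M\circ N)\subset\gW(M)+\gW(N)$, and likewise for $\sgW$. So the three
categories are closed under convolution. They contain the unit object, and
Theorem~\ref{thm:main}\,(ii) gives the assertion.
\end{proof}

\begin{rem}\hfill
\begin{enumerate}[{\rm(i)}]
\item Taking $f=[M]$ in Theorem~\ref{thm:main}, we see that $M\in\catC_{w,v}$ if
and only if $\gW(M)\subset w\rl_-$ and $\sgW(M)\subset v\rl_+$. This is the
description of $\catC_{w,v}$ used in the introduction of \cite{KKOP18}.
\item Part (i) of Theorem~\ref{thm:main} does not require quiver Hecke algebras.
Indeed, if $\gW(f)\cap\Delta_+\subset w\Delta_-$, then
Proposition~\ref{prop:roots} alone gives $\gW(f)\subset w\rl_-$, and similarly for
$\sgW$.
\item The Weyl group serves only to specify two cones. Let $C$ and $C'$ be any
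convex cones in $\R\otimes\rl$ containing $0$. By Corollary~\ref{cor:key}, the
modules $M$ with $\gW(M)\subset C$ and $\sgW(M)\subset C'$ form a category whose
Grothendieck group is $A(\Delta_+\setminus C)\cap A^*(\Delta_+\setminus C')$.
\end{enumerate}
\end{rem}

\end{document}
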